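\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\par\bigskip}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\lcx}{lcx}
\begin{document}
\begin{center}
{\Large\bf A short proof of Gl\"ockner's theorem\\[2mm]
on locally convex tensor algebras}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
Gl\"ockner showed that multiplication in the tensor algebra of a locally
convex space~$E$ is jointly continuous precisely when countably many
continuous seminorms on~$E$ can always be dominated, up to constants, by a
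single one. We derive each implication in one paragraph from the definition
of the topology. No continuity criterion for direct sums, reduction to normed
spaces or tensor product of seminorms is required. His theorem on tensor
algebras of $k_\omega$-spaces then follows by summing a series of seminorms.
\end{abstract}
{\footnotesize {\em Classification}: 46M05 (Primary); 46A03, 46A13, 46H05}\\[6mm]
{\bf Introduction and statement of results}\\[2mm]
Let $E$ be a locally convex space over $\K\in\{\R,\C\}$. Its projective
tensor powers are $T^0:=\K$, $T^1:=E$ and $T^{n+1}:=E\otimes_\pi T^n$, and its
tensor algebra is the locally convex direct sum
\[
T_\pi(E):=\bigoplus_{n\in\N_0}T^n.
\]
Neeb asked whether the multiplication of $T_\pi(E)$ must be jointly
continuous, so that $T_\pi(E)$ is a \emph{topological algebra}
\cite[Problem VIII.5]{Nee}. Gl\"ockner \cite{Glo} determined exactly when
this happens. In his terminology, $E$ satisfies the \emph{countable upper
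bound condition} if, given continuous seminorms $p_1,p_2,\ldots$ on~$E$, there
are a continuous seminorm~$q$ on~$E$ and constants $C_n>0$ with
$p_n\leq C_nq$ for all~$n$.\footnote{This is the \emph{countable neighbourhood
property} studied in \cite{Flo} and \cite{Bon}; see \cite{PRA}.}
The aim of this note is a simpler proof of his answer. We keep the lettering
of the theorems in~\cite{Glo}.\\[3.5mm]
{\bf Theorem B} (Gl\"ockner). \emph{For every locally convex space~$E$, the
following are equivalent:}
\begin{itemize}
\item[(a)] \emph{$E$ satisfies the countable upper bound condition;}
\item[(b)] \emph{$T_\pi(E)$ is a topological algebra.}
\end{itemize}
The only earlier proof we know is the one in \cite{Glo}. For
(a)$\Rightarrow$(b), it starts from a general criterion for bilinear maps on
direct sums (Theorem~A there). Three auxiliary results lead to the case of
normed~$E$. The general case is then factored through the tensor algebra of
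an associated normed space and a direct sum of further normed spaces, and the
resulting diagram is checked to commute. We replace all of these steps by a
formula. Under~(a), an absolutely convex $0$-neighbourhood~$W$ in $T_\pi(E)$
contains a set
\[
\bigcup_{n\in\N_0}\ve_nU^n\qquad\mbox{with }\;1\geq\ve_0\geq\ve_1\geq\cdots>0,
\]
where $U^n$ consists of the $n$-fold products from a single $0$-neighbourhood
$U\sub E$. \emph{Double the index of the weights}: the absolutely convex
hull~$V$ of $\bigcup_n\ve_{2n}U^n$ is a $0$-neighbourhood with $VV\sub W$.
For (b)$\Rightarrow$(a), we multiply by the powers of one fixed
vector.\\[2.3mm]
The second result concerns \emph{$k_\omega$-spaces}. These are the Hausdorff
spaces~$X$ covered by compact sets $K_1\sub K_2\sub\cdots$ in such a way that
a subset of~$X$ is open whenever its trace on each $K_m$ is open in~$K_m$. For
a topological vector space~$F$, let $F_{\lcx}$ denote~$F$ with the topology
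defined by all of its continuous seminorms.\\[3.5mm]
{\bf Theorem C} (Gl\"ockner). \emph{If a topological vector space~$F$ is a
$k_\omega$-space, then $T_\pi(F_{\lcx})$ is a topological algebra. In
particular, $T_\pi(E)$ is a topological algebra for each locally convex
$k_\omega$-space~$E$.}\\[3.5mm]
We have stated the stronger form, \cite[Proposition~7.1]{Glo}. Its original
proof takes three sections and relies on tensor products of spaces which are
not locally convex. The countable upper bound condition for $F_{\lcx}$ is
obtained only afterwards, as a consequence (\cite[Corollary~8.1]{Glo}, quoted
in \cite[Proposition~3.1\,(e)]{PRA}). We check that condition directly and
apply Theorem~B.\\[2.3mm]
The ingredients of our arguments have precedents. Bounding a double sequence
by a product of two single sequences is a known device: see Bisgaard's lemma
\cite{Bis} and, closest to our purpose,
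\cite[Propositions~4.1 and~4.5]{PRA}, where it is combined with the countable
neighbourhood property. The case $E=\K^{(\N)}$ of Theorem~B is contained in
\.{Z}elazko's work on free algebras \cite{Zel}. Tensor algebras topologized by
weighted tensor powers of a seminorm occur in \cite{DH} and \cite{Wal}. For
(b)$\Rightarrow$(a) we retain Gl\"ockner's idea of placing the given seminorms
in different degrees, and only simplify its execution. Finally, the fact
behind Theorem~C is akin to the classical one that gDF-spaces have the
countable neighbourhood property (see \cite[Proposition~3.1\,(j)]{PRA}), and
the series argument is of a standard kind.\\[2.3mm]
Theorem~A of \cite{Glo} plays no role in our proofs. Its own proof is already
short, and we claim no improvement on it; for completeness it is recalled in
Section~\ref{secA}.

\section{Notational conventions}
We let $\N:=\{1,2,\ldots\}$ and $\N_0:=\N\cup\{0\}$. As in \cite{Glo},
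topological vector spaces are not assumed Hausdorff. Products in $T_\pi(E)$
are written by juxtaposition. For $A,B\sub T_\pi(E)$, put
$AB:=\{ab\colon a\in A,\,b\in B\}$, $A^0:=\{1\}$ and $A^{n+1}:=AA^n$. The
absolutely convex hull $\Gamma(A)$ consists of the finite sums $\sum_ks_ka_k$
with $a_k\in A$ and $\sum_k|s_k|\leq1$. Multiplying out two such sums gives
\begin{equation}\label{hull}
\Gamma(A)\,\Gamma(B)\sub\Gamma(AB).
\end{equation}
Apart from the Hahn--Banach theorem, we use only the following textbook
descriptions of the two topologies and of continuity (see \cite{Bou},
\cite{Sch}). All spaces in them are locally convex.
\begin{itemize}
\item[(F1)] As $U$ and $V$ run through bases of $0$-neighbourhoods in $X$
and~$Y$, the sets $\Gamma(\{u\otimes v\colon u\in U,\,v\in V\})$ run through
such a basis in $X\otimes_\pi Y$.
\item[(F2)] An absolutely convex subset of a locally convex direct sum is a
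$0$-neighbourhood if and only if it meets every summand in a
$0$-neighbourhood of that summand.
\item[(F3)] A bilinear map $\beta\colon X\times X\to Y$ is continuous if and
only if it is continuous at $(0,0)$. In this case, each continuous
seminorm~$P$ on~$Y$ satisfies $P(\beta(x,y))\leq Q(x)Q(y)$ for some continuous
seminorm~$Q$ on~$X$ and all $x,y\in X$.
\end{itemize}
For $T_\pi(E)$, the first two facts read as follows.
\begin{la}\label{nbhd}
An absolutely convex set $W\sub T_\pi(E)$ is a $0$-neighbourhood if and only
if, for each $n\in\N_0$, there are $\delta_n>0$ and a $0$-neighbourhood
$U_n\sub E$ with $\delta_n(U_n)^n\sub W$.
\end{la}
\begin{proof}
By (F2), it is enough that the sets $\delta\,\Gamma(U^n)$, with $\delta>0$ and
$U$ a $0$-neighbourhood in~$E$, form a basis of $0$-neighbourhoods in~$T^n$.
This is clear for $n\leq1$. If it holds for some $n\geq1$, then (F1) and
(\ref{hull}) show that the sets $\delta\,\Gamma(U'U^n)$ form a basis
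in~$T^{n+1}$, for $0$-neighbourhoods $U,U'\sub E$. Replace both $U$ and~$U'$
by $U\cap U'$.
\end{proof}

\section{Proof of Theorem B}
We prove the two implications and then read off the metrizable case.\medskip

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
Let $W\sub T_\pi(E)$ be an absolutely convex $0$-neighbourhood, and take
$\delta_n$ and $U_n$ from Lemma~\ref{nbhd}. Each $U_n$ contains the unit ball
of a continuous seminorm. Hence (a) yields one $0$-neighbourhood $U\sub E$ and
numbers $r_n>0$ such that $r_nU\sub U_n$ for all $n\in\N_0$. Choose
$1\geq\ve_0\geq\ve_1\geq\cdots>0$ with $\ve_n\leq\delta_nr_n^n$. As $W$ is
balanced,
\[
\ve_nU^n\sub W\qquad\mbox{for all $n\in\N_0$.}
\]
By Lemma~\ref{nbhd},
\[
V:=\Gamma\Big(\bigcup_{n\in\N_0}\ve_{2n}U^n\Big)
\]
is a $0$-neighbourhood in $T_\pi(E)$. For all $i,j\in\N_0$ we have
$\ve_{2i}\ve_{2j}\leq\ve_{2\max\{i,j\}}\leq\ve_{i+j}$, and so
\[
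(\ve_{2i}U^i)(\ve_{2j}U^j)=\ve_{2i}\ve_{2j}U^{i+j}\sub W.
\]
Now (\ref{hull}) gives $VV\sub W$. By (F3), multiplication is continuous.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(a)]
Let $p_1,p_2,\ldots$ be continuous seminorms on~$E$. We may assume that they
are not all zero. Then the Hahn--Banach theorem provides a continuous linear
functional $\lambda$ on~$E$ and $e\in E$ with $\lambda(e)=1$. For $n\in\N$,
let $L_n\colon T_\pi(E)\to E$ be the linear map which vanishes on all summands
except $T^{n+1}$, where it is given by
\[
L_n(v\,v_1\cdots v_n):=\lambda(v_1)\cdots\lambda(v_n)\,v
\qquad(v,v_1,\ldots,v_n\in E).
\]
The sum $P:=\sum_{n\in\N}p_n\circ L_n$ has only finitely many non-zero terms
at each point, so it is a seminorm on $T_\pi(E)$. Its closed unit ball
contains $T^0$, $T^1$ and the sets
$\{v\in E\colon p_n(v)\leq1,\,|\lambda(v)|\leq1\}^{n+1}$ for $n\in\N$. Thus
$P$ is continuous, by Lemma~\ref{nbhd}. By (b) and (F3), there is a continuous
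seminorm~$Q$ on $T_\pi(E)$ with $P(xy)\leq Q(x)Q(y)$ for all $x,y$. In
particular,
\[
p_n(v)=P(v\,e^n)\leq Q(e^n)\,Q(v)\qquad\mbox{for all $v\in E$ and $n\in\N$.}
\]
So (a) holds, with $q:=Q|_E$ and $C_n:=1+Q(e^n)$.
\end{proof}

\noindent
We recover \cite[Corollary~4.2]{Glo}. It shows, for instance, that $E=\R^\N$
answers Neeb's question in the negative.
\begin{cor}
Among the metrizable locally convex spaces~$E$, the normable ones are exactly
those for which $T_\pi(E)$ is a topological algebra.
\end{cor}
\begin{proof}
If a norm defines the topology, it can always be taken as~$q$ in~(a).
Conversely, apply (a) to a sequence of seminorms defining the topology. The
resulting~$q$ defines the topology by itself, and it is a norm since $E$ is
Hausdorff.
\end{proof}

\section{Proof of Theorem C}
The spaces $F$ and $F_{\lcx}$ have the same continuous seminorms. Let
$p_1,p_2,\ldots$ be such seminorms, and let $K_1\sub K_2\sub\cdots$ be compact
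sets exhibiting $F$ as a $k_\omega$-space. Choose $M_n>0$ with $p_n\leq M_n$
on~$K_n$, and put
\[
q:=\sum_{n=1}^\infty\frac{p_n}{2^nM_n}\,.
\]
On $K_m$, the $n$-th term is at most $2^{-n}$ for all $n\geq m$. The series
therefore converges uniformly on each~$K_m$. Hence $q$ is a finite seminorm
whose restriction to each $K_m$ is continuous, and so $q$ is continuous
on~$F$. Since $p_n\leq2^nM_nq$, the space $F_{\lcx}$ satisfies the countable
upper bound condition, and Theorem~B applies. If $F$ is locally convex, then
$F_{\lcx}=F$, which gives the last assertion.\hspace*{\fill}$\Box$

\section{The criterion for bilinear maps}\label{secA}
This section is independent of the preceding ones. Let $E_i$, $F_j$
($i,j\in\N$) and $H$ be topological vector spaces. Give $\bigoplus_iE_i$ the
box topology, in which a basic $0$-neighbourhood restricts each coordinate to
a $0$-neighbourhood of its summand, and likewise $\bigoplus_jF_j$.\\[3.5mm]
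{\bf Theorem A} (Gl\"ockner). \emph{Let
$\beta\colon\bigoplus_iE_i\times\bigoplus_jF_j\to H$ be bilinear. Suppose that
every family $(W_{i,j})_{i,j\in\N}$ of $0$-neighbourhoods in~$H$ admits
$0$-neighbourhoods $U_i,R_{i,j}\sub E_i$ and $V_j,S_{i,j}\sub F_j$ with
$\beta(U_i\times S_{i,j})\sub W_{i,j}$ for $i<j$ and
$\beta(R_{i,j}\times V_j)\sub W_{i,j}$ for $i\geq j$. Then $\beta$ is
continuous.}\medskip

\begin{proof}[Proof {\rm (as in \cite{Glo})}]
Given a $0$-neighbourhood $W_0\sub H$, choose $0$-neighbourhoods $W_k$ with
$W_k+W_k\sub W_{k-1}$ for $k\in\N$, and apply the hypothesis to
$W_{i,j}:=W_{2^i3^j}$. Let $x=(x_i)$ and $y=(y_j)$ lie in the boxes defined by
\[
x_i\in U_i\cap R_{i,1}\cap\cdots\cap R_{i,i}\,,\qquad
y_j\in V_j\cap S_{1,j}\cap\cdots\cap S_{j,j}\,.
\]
Then $\beta(x_i,y_j)\in W_{2^i3^j}$ for all $i,j$. These indices are distinct,
so $\beta(x,y)\in W_1+\cdots+W_N\sub W_0$ for large~$N$. Thus $\beta$ is
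continuous at $(0,0)$, which for a bilinear map between topological vector
spaces implies continuity
\cite[Chapter~I, \S1, no.\,6, Proposition~5]{Bou}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bis} Bisgaard, T.\,M., \emph{The topology of finitely open sets is
not a vector space topology}, Arch.\ Math.\ {\bf 60} (1993), 546--552.

\bibitem{Bon} Bonet, J., \emph{The countable neighbourhood property and tensor
products}, Proc.\ Edinburgh Math.\ Soc.\ {\bf 28} (1985), 207--215.

\bibitem{Bou} Bourbaki, N., ``Topological Vector Spaces, Chapters 1--5,''
Springer, 1987.

\bibitem{DH} Dubin, D.\,A. and M.\,A. Hennings, \emph{Regular tensor
algebras}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ {\bf 25} (1989), 971--999.

\bibitem{Flo} Floret, K., \emph{Some aspects of the theory of locally convex
inductive limits}, pp.\ 205--237 in: ``Functional Analysis: Surveys and Recent
Results~II,'' North-Holland, 1980.

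\bibitem{Glo} Gl\"ockner, H., \emph{Continuity of bilinear maps on direct sums
of topological vector spaces}, J. Funct.\ Anal.\ {\bf 262} (2012), 2013--2030;
arXiv:1108.0169.

\bibitem{PRA} Gl\"ockner, H., \emph{Upper bounds for continuous seminorms and
special properties of bilinear maps}, Topology Appl.\ {\bf 159} (2012),
2990--3001; arXiv:1112.1824.

\bibitem{Nee} Neeb, K.-H., \emph{Towards a Lie theory of locally convex
groups}, Japan.\ J. Math.\ {\bf 1} (2006), 291--468.

\bibitem{Sch} Schaefer, H.\,H. and M.\,P. Wolff, ``Topological Vector
Spaces,'' Springer, 1999.

\bibitem{Wal} Waldmann, S., \emph{A nuclear Weyl algebra}, arXiv:1209.5551.

\bibitem{Zel} \.{Z}elazko, W., \emph{On topologization of countably generated
algebras}, Studia Math.\ {\bf 112} (1994), 83--88.
\end{thebibliography}
\end{document}
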